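\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vol}{{\rm vol}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The $W$-functional and conical singularities]{Perelman's $W$-functional and conical singularities: a short proof of the Dai--Wang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Wang showed that Perelman's $W$-functional on a compact $n$-manifold with isolated conical singularities is bounded below and has a smooth minimizer of controlled growth, provided the cross sections have scalar curvature greater than $n-2$. We give a short proof built on one explicit supersolution, a power of the distance to the singular set. It uses neither weighted elliptic theory nor Moser iteration, and it gives a better growth rate.
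\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(M^n,g)$ be a closed Riemannian manifold with scalar curvature $R_g$. In the variable $u=e^{-f/2}$, the functionals that Perelman \cite{Per02} brought into the study of the Ricci flow are
\[
\mathcal F(g,u)=\int_M(4|\nabla u|^2+R_gu^2)\,d\vol_g
\]
and, at a scale $\tau>0$,
\[
W(g,u,\tau)=\frac1{(4\pi\tau)^{n/2}}\int_M\left[\tau(4|\nabla u|^2+R_gu^2)-u^2\ln u^2-nu^2\right]d\vol_g .
\]
Under the constraint $\int_Mu^2\,d\vol_g=(4\pi\tau)^{n/2}$, the functional $W$ has a smooth positive minimizer. This goes back to Rothaus \cite{Rot81}.

Suppose now that $M$ has a finite set $S$ of singular points, near which $g$ is asymptotic to a cone metric $dr^2+r^2h_0$ (the precise setting is in \S2). Then $R_g$ is in general of size $r^{-2}$, so the curvature term is as strong as the gradient term. Dai and Wang treated $\mathcal F$ on such spaces in \cite{DW18} and $W$ in \cite{DW20}. We give a short proof of the main theorem of \cite{DW20}, in the following sharper form.

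\begin{thm}\label{main}
Let $(M^n,g,S)$, $n\ge3$, be a compact Riemannian manifold with isolated conical singularities whose cross sections satisfy $R_{h_0}>n-2$. For every $\tau>0$,
\begin{equation}\label{inf}
\inf\left\{W(g,u,\tau)\mid u\in H^1(M),\ u>0,\ \|u\|_{L^2(M)}=(4\pi\tau)^{n/4}\right\}>-\infty,
\end{equation}
where $H^1(M)$ is the weighted Sobolev space with norm \eqref{norm}. The infimum is attained. Every minimizer $u_0$ is smooth and positive on $M\setminus S$, and $u_0=O(r^{-\beta})$ as $r\to0$ whenever
\begin{equation}\label{beta}
0\le\beta<\frac n2-1\qquad\text{and}\qquad(n-2-2\beta)^2<\min R_{h_0}-(n-2).
\end{equation}
In particular, $u_0=o(r^{-\alpha})$ for every $\alpha\ge\frac n2-1$.
\end{thm}

The last assertion follows from the previous one, because \eqref{beta} holds for all $\beta$ slightly less than $\frac n2-1$.

\begin{remark}
In \cite[Theorem 1.1]{DW20} the order $o(r^{-\alpha})$ is obtained for $\alpha>\frac n2-1$, under an additional condition $AC_1$ on the metric that we do not need. Ozuch \cite{Ozu20} characterized the cones on which Perelman's functionals are bounded below. Kr\"oncke and Vertman \cite{KV21} found a finer, partial expansion of the minimizer when $R_{h_0}=(n-1)(n-2)$. The closest later work is \cite{DW22}, where Dai and Wang allow non-isolated singularities and reach the order $o(r^{1-n/2})$ by Nash--Moser iteration. They also estimate the gradient, which we do not.
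\end{remark}

The proof in \cite{DW20} starts from the semi-boundedness and compactness theorems of \cite{DW18}. It adds a logarithmic Sobolev inequality for the lower bound and a compact embedding of a weighted $W^{1,1}$ space for existence. The asymptotic order comes from a bootstrap through weighted $W^{2,p}$ spaces, with a number of steps that grows with $n$. The proof in \cite{DW22} keeps the weighted embeddings and replaces the bootstrap by an iteration.

Our proof uses none of these results. Its starting point is that \eqref{beta} makes $r^{-\beta}$ a strict supersolution of $-4\Delta+R_g$ near $S$, of finite energy. We use this fact twice. In \S3, one integration by parts turns it into coercivity, and then the lower bound and the existence of a minimizer $u$ follow from H\"older's inequality and Vitali's theorem (\S4). In \S5, we test the equation of $u$ against $(u-kr^{-\beta})_+$ and find that this function vanishes for large $k$. This single estimate gives both the local boundedness needed for regularity and the asymptotic order.

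The individual devices are classical. We use dyadic scaling as in \cite{Bar86,DW20}, and Jacobi's ground state substitution, which is familiar for inverse-square potentials from \cite{BV97}. The truncation method is that of De Giorgi and Stampacchia \cite{Sta65}, in the differential form of Ladyzhenskaya and Ural'tseva \cite[Chapter 2, \S5]{LU68}. Positivity is a case of V\'azquez's maximum principle \cite{Vaz84}. We prove it with a Hopf-type barrier, weighing the exponential rate against the logarithm much as in \cite{SS21}.

Beyond the basic calculus of Sobolev functions, only the following textbook facts are quoted (see \cite[Chapters 6--9]{GT01} for (A) and (C)).
\begin{enumerate}
\item[(A)] On a compact Riemannian $n$-manifold with smooth boundary, $n\ge 3$, the space $W^{1,2}$ embeds continuously in $L^{2n/(n-2)}$ and compactly in $L^2$.
\item[(B)] (Vitali) On a finite measure space, a sequence that converges a.e.\ and is bounded in $L^q$ for some $q>1$ converges in $L^1$.
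\item[(C)] Let $u\in W^{1,2}_{\rm loc}$ solve $\Delta u=F$ weakly on a smooth Riemannian manifold. If $F\in L^\infty_{\rm loc}$, then $u\in C^1$. If $F\in C^{j,\gamma}_{\rm loc}$ with $j\ge0$ and $0<\gamma<1$, then $u\in C^{j+2,\gamma}_{\rm loc}$.
\end{enumerate}

\section{Manifolds with isolated conical singularities}

\noindent We first fix the setting, which is that of \cite{DW18,DW20}.

\begin{defn}\label{def}
A \emph{compact Riemannian manifold with isolated conical singularities} $(M^n,g,S)$ is a compact metric space $M$ with a finite subset $S$ such that the following hold.
\begin{enumerate}
\item $M_0=M\setminus S$ is a smooth $n$-manifold whose distance is induced by the Riemannian metric $g$. In particular, $M_0$ is connected.
\item A punctured neighborhood of $S$ is isometric to $((0,\varepsilon_0)\times N,\,dr^2+r^2h_r)$, with $r\to0$ at $S$. Here $N$ is a closed manifold, and $h_r$ is a smooth family of metrics on $N$ converging uniformly, as $r\to0$, to a smooth metric $h_0$.
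\end{enumerate}
\end{defn}

Thus $N$ is the disjoint union of all the cross sections, and $M_0$ has finite volume. As in the work of Dai and Wang, the asymptotics in (2) are understood to extend to the scalar curvature: uniformly on $N$,
\begin{equation}\label{curv}
R_{h_r}\to R_{h_0},\qquad r^2R_g\to R_{h_0}-(n-1)(n-2)\qquad\text{as }r\to0.
\end{equation}
This is the expansion that opens the proof of \cite[Theorem 5.1]{DW18}, on which \cite{DW20} relies. It is automatic if the convergence $h_r\to h_0$ may be differentiated twice along $N$ and $r\partial_r$, as in the definitions of \cite{KV21,DW22}.

\begin{remark}
Uniform convergence of $h_r$ alone would not suffice for any proof. If $g=dr^2+f(r)^2h_0$ and $u=f^{-(n-1)/2}v(r)$ with $v$ compactly supported, integration by parts gives
\[
\mathcal F(g,u)=\int_N\!\int\left[4v'^2+f^{-2}\big(R_{h_0}-(n-1)f'^2\big)v^2\right]dr\,d\vol_{h_0}.
\]
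Take $f=r(1+r^2\sin r^{-4})$, so that $h_r=h_0+O(r^2)$, and take $v=s^{-1/2}\eta(r/s)$ for a fixed bump function $\eta$ on $(1,2)$. As $s\to0$, the $L^2$ norm of $u$ is constant and the logarithmic term is $O(|\ln s|)$, while $\mathcal F(g,u)\le-cs^{-6}$. Hence $W\to-\infty$.
\end{remark}

From now on, integrals are over $M_0$ with respect to $d\vol_g$ unless otherwise indicated, and $\|\cdot\|_q$ is the norm of $L^q(M_0)$. The letters $c,C$ denote positive constants that may change from line to line.

The next lemma is obvious when $r\partial_rh_r\to0$. We include a proof only to avoid assuming more than \eqref{curv}.

\begin{lem}\label{lap}
$r\Delta r\to n-1$ uniformly as $r\to0$.
\end{lem}

\begin{proof}
Write $d\vol_{h_r}=e^{\ell}d\vol_{h_0}$, so that $\ell\to0$ uniformly. The level sets of $r$ have mean curvature $H=\Delta r=\frac{n-1}r+\partial_r\ell$. If $\mathrm{II}$ is their second fundamental form, the Gauss and Riccati equations give
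\[
2\partial_rH=r^{-2}R_{h_r}-R_g-H^2-|\mathrm{II}|^2\le Cr^{-2}.
\]
Hence $\partial_r^2\ell\le Cr^{-2}$, and Taylor's formula gives $\ell(r\pm\epsilon r)-\ell(r)\le\pm\epsilon r\partial_r\ell(r)+C\epsilon^2$ for $0<\epsilon<\frac12$. The left side tends to $0$ uniformly as $r\to 0$. So $\limsup_{r\to0}\max_N|r\partial_r\ell|\le C\epsilon$ for every such $\epsilon$.
\end{proof}

\section{Sobolev embedding and coercivity}

\noindent This section contains the two inequalities on which the rest depends. Fix a smooth function $\chi\ge1$ on $M_0$ that equals $1/r$ near $S$. The space $H^1(M)$ is the completion of $C_0^\infty(M_0)$ in the norm given by
\begin{equation}\label{norm}
\|u\|_{H^1}^2=\int\left(|\nabla u|^2+\chi^2u^2\right).
\end{equation}
It consists of all $u\in W^{1,2}_{\rm loc}(M_0)$ of finite norm. Indeed, let $\eta$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Since $|\nabla(\eta(r/s))|\le C\chi$, dominated convergence shows that the compactly supported functions $\eta(r/s)u$ tend to $u$ as $s\to0$, and these can be mollified. In particular, $H^1(M)$ is closed under $u\mapsto|u|$ and $u\mapsto u_+=\max(u,0)$.

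Throughout we write $p=\frac{2n}{n-2}$.

\begin{lem}\label{sob}
$\|u\|_p\le C\|u\|_{H^1}$ for all $u\in H^1(M)$.
\end{lem}

\begin{proof}
Fix a small $s_0>0$ and put $s_j=2^{-j}s_0$. Divide $M_0$ into the annuli $D_j=[s_j,2s_j]\times N$, $j\ge1$, and the compact piece $D_0=M_0\setminus((0,s_0)\times N)$. For $j\ge1$, the substitution $r=s_jt$ turns $s_j^{-2}g$ into the metric $dt^2+t^2h_{s_jt}$ on $[1,2]\times N$, which is equivalent to $dt^2+h_0$ uniformly in $j$. Apply (A) to $dt^2+h_0$, scale back, and use $s_j^{-1}\le2\chi$ on $D_j$. This gives
\[
\|u\|_{L^p(D_j)}^2\le C\int_{D_j}\left(|\nabla u|^2+\chi^2u^2\right)
\]
with $C$ independent of $j$. By (A), the same holds for $j=0$. Now sum over $j$, noting that $\|u\|_p^2\le\sum_j\|u\|^2_{L^p(D_j)}$ because $p\ge2$.
\end{proof}

Fix $\beta$ as in \eqref{beta} and put
\[
\psi=\chi^\beta .
\]
Then $\psi\ge1$, and $\psi\in H^1(M)$ because $r^{-2\beta-2}r^{n-1}$ is integrable at $r=0$.

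\begin{lem}\label{coer}
For a sufficiently large constant $A$, the form
\[
Q(u,v)=\int\left(4\langle\nabla u,\nabla v\rangle+(R_g+A)uv\right)
\]
is an inner product on $H^1(M)$ whose norm is equivalent to \eqref{norm}. Moreover,
\begin{equation}\label{super}
Q(\psi,w)\ge0\qquad\text{for all }w\in H^1(M)\text{ with }w\ge0.
\end{equation}
\end{lem}

\begin{proof}
The form $Q$ is bounded, since $|R_g|\le C\chi^2$. Put $P=-\Delta\psi/\psi$. Near $S$ we have $r^2P=\beta(r\Delta r-\beta-1)$, which tends to $\beta(n-2-\beta)$ by Lemma \ref{lap}. By \eqref{curv} and \eqref{beta},
\[
r^2(4P+R_g)\to R_{h_0}-(n-2)-(n-2-2\beta)^2>0
\]
uniformly. The complement of an open neighborhood of $S$ is compact. We can therefore choose first a small $\delta\in(0,4)$ and then a large $A$ so that
\begin{equation}\label{pointwise}
(4-\delta)P+R_g+A\ge\delta\chi^2\quad\text{and}\quad4P+R_g+A\ge0\qquad\text{on }M_0.
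\end{equation}
For $u\in C_0^\infty(M_0)$, integration by parts gives the Hardy inequality
\[
0\le\int\psi^2\Big|\nabla\frac u\psi\Big|^2=\int\Big(|\nabla u|^2-\Big\langle\nabla\psi,\nabla\frac{u^2}\psi\Big\rangle\Big)=\int\left(|\nabla u|^2-Pu^2\right).
\]
Hence
\[
Q(u,u)\ge\int\left(\delta|\nabla u|^2+((4-\delta)P+R_g+A)u^2\right)\ge\delta\|u\|_{H^1}^2,
\]
and by density $Q(u,u)\ge\delta\|u\|_{H^1}^2$ on all of $H^1(M)$.

Finally, $Q(\psi,w)=\int(4P+R_g+A)\psi w$ for $w\in C_0^\infty(M_0)$. Both sides are continuous in $w\in H^1(M)$, because $|4P+R_g+A|\le C\chi^2$ and $\psi\in H^1(M)$. So the identity holds on $H^1(M)$, and \eqref{super} follows from \eqref{pointwise}.
\end{proof}

\section{Finite lower bound and existence of a minimizer}

\noindent We now minimize without the constraint $u>0$, which will be recovered in \S5. Let $\Sigma=\{u\in H^1(M)\mid\|u\|_2=1\}$ and
\[
E(u)=\tau Q(u,u)-\int G(u),\qquad G(t)=t^2\ln t^2,\quad G(0)=0.
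\]
For positive $u\in\Sigma$,
\begin{equation}\label{WE}
W\big(g,(4\pi\tau)^{n/4}u,\tau\big)=E(u)-\tau A-\frac n2\ln(4\pi\tau)-n .
\end{equation}

\begin{prop}\label{exist}
The number $m=\inf_\Sigma E$ is finite and is attained by some $u\ge0$. Every minimizer $u$ satisfies
\begin{equation}\label{EL}
\tau Q(u,w)=\int(u\ln u^2+mu)\,w\qquad\text{for all }w\in H^1(M).
\end{equation}
\end{prop}

\begin{proof}
Let $q=2+\frac2n$, so that $2<q<p$. The function $G$ is $C^1$, with
\begin{equation}\label{G}
|G(t)|\le C(1+|t|^q),\qquad|G'(t)|\le C(1+|t|^{q-1}).
\end{equation}
For $u\in\Sigma$, H\"older's inequality and Lemma \ref{sob} give
\[
\int|u|^q=\int|u|\,|u|^{\frac{n+2}n}\le\|u\|_p\|u\|_2^{\frac{n+2}n}\le C\|u\|_{H^1}.
\]
By Lemma \ref{coer}, it follows that
\[
E(u)\ge c\|u\|_{H^1}^2-C\|u\|_{H^1}-C\qquad\text{on }\Sigma.
\]
So $m$ is finite, and a minimizing sequence $u_i$ is bounded in $H^1(M)$. Since $E(|u_i|)=E(u_i)$, we may take $u_i\ge0$.

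Pass to a subsequence converging weakly to some $u\in H^1(M)$. By (A) on each $D_j$ and a diagonal argument, we may also assume that $u_i\to u$ a.e. The sequences $u_i^2$ and $G(u_i)$ are bounded in $L^{p/q}$, by Lemma \ref{sob} and \eqref{G}. So (B) gives $u\in\Sigma$ and $\int G(u_i)\to\int G(u)$. A Hilbert norm is weakly lower semicontinuous, so $Q(u,u)\le\liminf Q(u_i,u_i)$. Thus $E(u)=m$.

Now let $u$ be any minimizer, let $w\in H^1(M)$, and put $v_t=u+tw$. The function
\[
t\mapsto E\left(\frac{v_t}{\|v_t\|_2}\right)=\frac{E(v_t)}{\|v_t\|_2^2}+\ln\|v_t\|_2^2
\]
has a minimum at $t=0$. By \eqref{G} we may differentiate under the integral sign, and the vanishing of the derivative is \eqref{EL}.
\end{proof}

\section{Asymptotic behavior and regularity of the minimizer}

\noindent Let $u\ge0$ be any minimizer of $E$ on $\Sigma$. We compare it with $\psi$ on all of $M_0$ at once. No regularity of $u$ is needed for this.

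\begin{prop}\label{bound}
There is a constant $k$ such that $u\le k\psi$ a.e.\ on $M_0$.
\end{prop}

\begin{proof}
For $k>0$ put
\[
w=(u-k\psi)_+\in H^1(M),\qquad\Omega_k=\{u>k\psi\},\qquad a(k)=\int_{\Omega_k}\psi^p .
\]
Since $\psi\ge1$, we have $\vol_g(\Omega_k)\le a(k)\le k^{-p}\|u\|_p^p$. The function $V=(\ln u^2+m)_+$ lies in $L^n$, because $V^n\le C(1+u^2)$. The constants below do not depend on $k$.

By Lemmas \ref{sob} and \ref{coer} and equation \eqref{EL},
\[
c\|w\|_p^2\le\tau Q(w,w)=\tau Q(u-k\psi,w)\le\tau Q(u,w)\le\int_{\Omega_k}Vuw .
\]
On $\Omega_k$ we have $u=w+k\psi$. Apply H\"older's inequality to the product $V\cdot1\cdot u\cdot w$, with $\frac1n+\frac1n+\frac1p+\frac1p=1$, to obtain
\[
\|w\|_p\le Ca(k)^{\frac1n}\left(\|w\|_p+k\,a(k)^{\frac1p}\right).
\]
Since $a(k)\to0$ as $k\to\infty$, the first term on the right can be absorbed once $k\ge k_0$, say. Then $\|w\|_p\le Ck\,a(k)^{\frac1n+\frac1p}$. By Fubini's theorem and H\"older's inequality,
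\[
y(k):=\int_k^\infty a(t)\,dt=\int_{\Omega_k}w\,\psi^{p-1}\le\|w\|_p\,a(k)^{1-\frac1p}\le Ck\,a(k)^{\frac{n+1}n}\qquad(k\ge k_0).
\]
The function $y$ is locally Lipschitz, with $y'=-a$ a.e. If $y$ never vanished, we would have
\[
\left(y^{\frac1{n+1}}\right)'=-\frac1{n+1}\,a\,y^{-\frac n{n+1}}\le-c\,k^{-\frac n{n+1}}\qquad\text{for a.e.\ }k\ge k_0.
\]
This is impossible for a positive function, because $k^{-n/(n+1)}$ is not integrable at infinity. So $y(k)=0$ for some $k$, and then $w=0$ a.e.
\end{proof}

\begin{prop}\label{pos}
The function $u$ is smooth and positive on $M_0$.
\end{prop}

\begin{proof}
By \eqref{EL}, $u$ is a weak solution of
\begin{equation}\label{PDE}
4\tau\Delta u=\big(\tau(R_g+A)-m\big)u-u\ln u^2 .
\end{equation}
The right side is locally bounded by Proposition \ref{bound}, so $u\in C^1$ by (C). The right side is then locally H\"older continuous, so $u\in C^2$.

Suppose that $u$ has a zero. Since $M_0$ is connected and $u\not\equiv0$, some zero $z$ is a limit of points where $u>0$. Hence there is a closed coordinate ball $\{\rho\le1\}\subset M_0$, where $\rho$ is the Euclidean radius, such that $u>0$ at its center and $\rho(z)<1$. Choose $\sigma>0$ with $u>0$ on $\{\rho\le\sigma\}$. On the annulus $K=\{\sigma\le\rho\le1\}$ let $b=e^{-\kappa\rho}$, where $\kappa$ is so large that $b\le1/e$ on $K$ and $b<u$ on $\{\rho=\sigma\}$.

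Then $u-b\ge-e^{-\kappa}$ on $\partial K$, whereas $(u-b)(z)<-e^{-\kappa}$. So $u-b$ has a negative minimum at an interior point of $K$. At that point $\Delta b\le\Delta u$ and $0\le u<b\le1/e$. Since $t|\ln t|$ is increasing and at least $t$ on $[0,1/e]$, equation \eqref{PDE} gives there
\[
\left(\kappa^2|\nabla\rho|^2-\kappa\Delta\rho\right)b=\Delta b\le\Delta u\le Cu|\ln u|\le Cb|\ln b|\le C\kappa b,
\]
with $C$ independent of $\kappa$. This fails for large $\kappa$, because $|\nabla\rho|\ge c$ and $|\Delta\rho|\le C$ on $K$.

Thus $u>0$. As $t\ln t^2$ is smooth for $t>0$, (C) and \eqref{PDE} now show that $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta$ satisfy \eqref{beta}. By Propositions \ref{exist} and \ref{pos}, $E$ attains its minimum on $\Sigma$ at a positive function. By \eqref{WE}, the infimum in \eqref{inf} is therefore finite and attained, and every minimizer has the form $u_0=(4\pi\tau)^{n/4}u$ with $u$ a nonnegative minimizer of $E$ on $\Sigma$. Proposition \ref{pos} shows that $u_0$ is smooth and positive on $M\setminus S$, and Proposition \ref{bound} gives $u_0\le Cr^{-\beta}$ near $S$.
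\end{proof}

\end{document}
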